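\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Kb}{\overline K}
\newcommand{\FYH}{({\bf FYH})_\gamma}

\begin{document}

\title[Prescribed number of nodal domains]{Solutions with a prescribed number of nodal domains for the fractional Yamabe problem on Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal L_\gamma$ be the CR fractional sub-Laplacian on the Heisenberg group $\mathbb H^n$, and let $Q=2n+2$. For every $n\geq1$, every $\gamma\in(0,Q/2)$ and every integer $m\geq2$, we show that the equation $\mathcal L_\gamma u=|u|^{\frac{4\gamma}{Q-2\gamma}}u$ has a sequence of sign-changing solutions with unbounded energy, each having exactly $m$ nodal domains. Their nodal sets consist of $m-1$ disjoint copies of $S^1\times S^{2n-1}$. The solutions are obtained by a degree argument, gluing negative bubbles along $m-1$ Hopf circles of the CR sphere. For $\gamma>n$ these circles have positive capacity, and we use correlation inequalities to prove that the symmetrized Green function of their complement is positive.
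\end{abstract}

\maketitle

\section{Introduction}

The conformally covariant powers $\mathcal L_\gamma$ of the sub-Laplacian on the Heisenberg group $\mathbb H^n$ have been studied by Branson, Fontana and Morpurgo \cite{BFM}, Frank and Lieb \cite{FL}, and Frank, Gonz\'alez, Monticelli and Tan \cite{FGMT}. The associated Sobolev inequality leads to the \textit{fractional Yamabe problem}
$$
\left\{\begin{array}{l}
\mathcal L_\gamma u=|u|^{\frac{4\gamma}{Q-2\gamma}}u\quad\mbox{on }\mathbb H^n,\\
u\in D^\gamma(\mathbb H^n).
\end{array}\right.\eqno{\FYH}
$$
Here $Q=2n+2$, $0<\gamma<Q/2$, and $D^\gamma(\mathbb H^n)$ is the space of real functions $u\in L^{\frac{2Q}{Q-2\gamma}}(\mathbb H^n)$ with finite energy $\mathcal E(u)=\int_{\mathbb H^n}u\mathcal L_\gamma u$. For a suitable $c_0>0$, a positive solution is the bubble
$$u_*(z,t)=c_0\big((1+|z|^2)^2+t^2\big)^{\frac{2\gamma-Q}{4}}.$$

Sign-changing solutions were found for $\gamma=1$ by Maalaoui and Martino \cite{MM} and by Maalaoui, Martino and Tralli \cite{MMT}, using the variational method of Ding \cite{Ding}. For $\gamma\in\bigcup_{k=1}^n[k,\frac{kQ}{Q-1})$, Krist\'aly \cite{Kr} obtained $[\frac{n+1}2]$ sequences of sign-changing solutions with mutually different nodal properties; the sequences are told apart by their symmetries. Guidi, Maalaoui and Martino \cite{GMM} then established the required compactness, and hence the existence of infinitely many solutions, for all $\gamma\in(0,Q/2)$. More recently, Qiang, Tang and Zhang \cite{QTZ} used the non-degeneracy of the bubble to construct concentrating sign-changing solutions in the local setting $\gamma=1$.

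The results of \cite{Kr,GMM} do not determine the number of \textit{nodal domains} of a solution $u$, that is, of connected components of $\{u\neq0\}$. We show that every possible number occurs along a whole sequence of solutions, with no restriction on $n$ or $\gamma$.

\begin{theorem}\label{main}
Let $n\geq1$, $\gamma\in(0,Q/2)$, and let $m\geq2$ be an integer. For every sufficiently large multiple $k$ of $m-1$, problem $\FYH$ has a sign-changing weak solution $u_k\in C^1(\mathbb H^n)$ with exactly $m$ nodal domains. More precisely$:$
\begin{enumerate}
\item[{\rm(i)}] $\{u_k>0\}$ is connected, and $\{u_k<0\}$ has $m-1$ components, each bounded and homeomorphic to $S^1\times\mathbb R^{2n};$
\item[{\rm(ii)}] $0$ is a regular value of $u_k$, and $\{u_k=0\}$ is the disjoint union of $m-1$ hypersurfaces diffeomorphic to $S^1\times S^{2n-1};$
\item[{\rm(iii)}] $\mathcal E(u_k)=(m-1)k\,\mathcal E(u_*)+O(1)$ as $k\to\infty$.
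\end{enumerate}
\end{theorem}

Thus, in place of the $[\frac{n+1}2]$ sequences of \cite{Kr}, there are infinitely many sequences with mutually different nodal properties, already on $\mathbb H^1$ and for the whole range of $\gamma$. Nodal sets from different sequences are not even homeomorphic.

For the classical Yamabe equation on the round sphere, solutions with a prescribed number of nodal domains were obtained by Fern\'andez and Petean \cite{FP} through a shooting method, and by Clapp, Salda\~na and Szulkin \cite{CSS} through optimal partitions. Both methods use that the operator is local. We start instead from the ansatz of del Pino, Musso, Pacard and Pistoia \cite{dP1,dP2} for that equation, in which many bubbles, centered on one great circle or on several linked ones, are subtracted from the constant solution. For the Euclidean fractional Laplacian, see Garrido and Musso \cite{GM}.

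Our strategy is as follows. We place $k$ negative bubbles on each of $m-1$ Hopf circles of the CR sphere, whose union we call $\Sigma$, and we show that the negative regions along each circle merge into a single tube. There are two difficulties. First, for $\gamma>n$ the sum of the bubbles does not tend to zero away from $\Sigma$, so the constant is not the right background. It has to be replaced by a solution of a Dirichlet problem on the complement of $\Sigma$, for an operator of order $2\gamma>2$. To count nodal domains we need this solution to be positive, and in place of a maximum principle we use Proposition \ref{green}. We do not know whether the background is non-degenerate, so we glue by the Leray--Schauder degree. Second, small additional nodal domains near $\Sigma$ have to be excluded, and for $\gamma\geq n$ the solution tends to zero in the region where it changes sign. This is dealt with in Proposition \ref{nodal}.

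\medskip

\textit{Plan of the paper.} Section \ref{sec2} contains the integral form of the problem, the linear theory at a bubble, and the symmetries. Theorem \ref{main} is proved in Section \ref{sec3}. We study the Green function in \S\ref{s31} and the limit problem in \S\ref{s32}, glue the bubbles in \S\ref{s33}, locate the nodal set in \S\ref{s34}, and conclude in \S\ref{s35}.

\section{Preliminaries}\label{sec2}

Throughout the paper,
$$s=n+1-\gamma,\qquad q=\frac{Q+2\gamma}{Q-2\gamma}=1+\frac{2\gamma}s,\qquad f(y)=|y|^{q-1}y,\qquad \ell=m-1.$$
The letters $c,C$ denote positive constants independent of $k$, and $F_1\approx F_2$ means $cF_1\leq F_2\leq CF_1$. We write $y_\pm=\max\{\pm y,0\}$.

\subsection{The integral equation on the CR sphere}\label{s21}
Let $S=S^{2n+1}\subset\mathbb C^{n+1}$, with its invariant probability measure $\!\dd\eta$. Put $\la\zeta,\eta\ra=\sum_j\zeta_j\overline{\eta_j}$ and
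$$D(\zeta,\eta)=|1-\la\zeta,\eta\ra|.$$
Then $|\zeta-\eta|^2\leq2D(\zeta,\eta)$, the function $\sqrt D$ is a metric, and $\{D(\zeta,\cdot)<\delta\}$ has measure $\approx\delta^{n+1}$ for $0<\delta\leq2$; see \cite[\S5.1]{Rudin}. Define
$$Kg(\zeta)=c_*\int_SD(\zeta,\eta)^{-s}g(\eta)\dd\eta,$$
where $c_*>0$ is such that $K1=1$.

On the space $\mathcal H_{j,l}$ of spherical harmonics of bidegree $(j,l)$, the intertwining operator $\mathcal A_\gamma$ acts as multiplication by $\lambda_j\lambda_l$, where $\lambda_j=\Gamma(\frac s2+\gamma+j)/\Gamma(\frac s2+j)$. By \cite[Corollary 5.3]{FL}, $K$ acts on $\mathcal H_{j,l}$ as multiplication by $\lambda_0^2/(\lambda_j\lambda_l)$, that is, $K=\lambda_0^2\mathcal A_\gamma^{-1}$. Since $\lambda_j$ increases strictly to infinity and $\lambda_1=q\lambda_0$,
\begin{equation}\label{kernel}
\ker(I-qK)=\mathcal H_{1,0}\oplus\mathcal H_{0,1}.
\end{equation}
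This is the non-degeneracy of the bubble, cf.\ \cite{CW,LRSZ}.

Let $\mathcal C:\mathbb H^n\to S\setminus\{(0,\dots,0,-1)\}$ be the Cayley transform. By \cite[Proposition 3.1]{Kr}, if $U$ lies in the form domain of $\mathcal A_\gamma$ and solves $\mathcal A_\gamma U=f(U)$ weakly, then $(2{\rm Jac}_{\mathcal C})^{s/Q}\,U\circ\mathcal C$ is a weak solution of $\FYH$. Hence every continuous solution of
\begin{equation}\label{IE}
U=Kf(U)\quad\mbox{on }S
\end{equation}
gives the weak solution
\begin{equation}\label{cayley}
u=\lambda_0^{2/(q-1)}(2{\rm Jac}_{\mathcal C})^{s/Q}\,U\circ\mathcal C
\end{equation}
of $\FYH$. The constant $U=1$ gives $u_*$. As $\mathcal E(u)=\int_{\mathbb H^n}|u|^{q+1}$, a change of variables shows that $\mathcal E(u)=\mathcal E(u_*)\int_S|U|^{q+1}$.

Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. We split
$$K=K_\delta+K^\delta,$$
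where $K_\delta$ has the kernel $c_*\chi(D/\delta)D^{-s}$. Both parts commute with unitary maps and with complex conjugation, and
\begin{equation}\label{near}
\|K_\delta g\|_\infty\leq C\delta^\gamma\|g\|_\infty.
\end{equation}
The kernel of $K^\delta$ is a smooth function of $\la\zeta,\eta\ra$ that vanishes for $D\leq\delta/2$, and its derivatives of order $j$ in this variable are bounded by $C_jD^{-s-j}$. This splitting and H\"older's inequality show that $K:L^p(S)\to C(S)$ is compact for $p>(n+1)/\gamma$.

\subsection{Symmetries}\label{s22}
Write $\zeta=(\zeta_1,\zeta_2,\zeta'')$, where $\zeta''\in\mathbb C^{n-1}$ is absent if $n=1$, and let $x_0=\frac1{\sqrt2}(1,1,0)$. Let $G_0$ be the group generated by complex conjugation, the exchange of $\zeta_1$ and $\zeta_2$, and ${\bf U}(n-1)$ acting on $\zeta''$. Let $G$ be the compact group generated by $G_0$ and the maps
$$\zeta\mapsto(z_1\zeta_1,z_2\zeta_2,\zeta''),\qquad|z_1|=|z_2|=1,\quad z_1^\ell=z_2^\ell.$$
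For a multiple $k$ of $\ell$, the subgroup $G_k$ is defined by requiring in addition that $z_1^k=z_2^k=1$. The stabilizer of $x_0$ in either group is $G_0$. The group $G$ contains all the maps $e^{it}I$ and is generated by them and $G_k$, and $e^{2\pi i/k}I\in G_k$. The orbit
$$\Sigma=Gx_0$$
is the union of $\ell$ disjoint Hopf circles, one of which is $\Sigma_0=\{e^{it}x_0:t\in\mathbb R\}$. The orbit $\mathcal P_k=G_kx_0$ consists of $k$ equally spaced points on each of these circles.

Around $\Sigma_0$ we use the coordinates
\begin{equation}\label{coord}
\zeta=e^{it}(\cos\rho\;x_0+\sin\rho\;\xi),\qquad|t|\leq\pi,\quad0\leq\rho\leq\tfrac\pi2,\quad\xi\in S,\quad\la\xi,x_0\ra=0,
\end{equation}
in which $D(\zeta,x_0)\approx|t|+\rho^2$. The element $\iota(\zeta)=(\zeta_2,\zeta_1,-\zeta'')$ of $G_0$ replaces $\rho$ by $-\rho$ in \eqref{coord}, so $\iota$-invariant functions are even in $\rho$.

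\begin{lemma}\label{holder}
Let $0<\beta<\min\{1,\gamma\}$ and let $g\in L^\infty(S)$ be $\iota$-invariant. Then
$$|\partial_\rho K^\delta g|\leq C\rho\,\delta^{\beta-1}\|g\|_\infty,\qquad|Kg(\zeta)-Kg(x_0)|\leq CD(\zeta,x_0)^\beta\|g\|_\infty.$$
\end{lemma}

\begin{proof}
Since $\la\partial_\rho\zeta,\zeta\ra=0$, we have $|\la\partial_\rho\zeta,\eta\ra|\leq\sqrt{2D(\zeta,\eta)}$. So the derivatives $\partial_t$ and $\partial_\rho^2$ of the kernel of $K^\delta$ are bounded by $CD^{-s-1}\one_{\{D\geq\delta/2\}}\leq C\delta^{\beta-1}D^{-s-\beta}$, and $D^{-s-\beta}$ is integrable. As $K^\delta g$ is even in $\rho$, we get the first estimate, and also $|K^\delta g(\zeta)-K^\delta g(x_0)|\leq C(|t|+\rho^2)\delta^{\beta-1}\|g\|_\infty$. Take $\delta=D(\zeta,x_0)$ and use \eqref{near}.
\end{proof}

\subsection{Bubbles and the linearized equation}\label{s23}
For $\frac12\leq r<1$ and $x\in S$, put
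$$\mu=1-r,\qquad\eps=(1-r^2)^{s/2},\qquad B_x(\zeta)=\eps|1-r\la\zeta,x\ra|^{-s},\qquad B=B_{x_0}.$$
The constants in this subsection do not depend on $r$. With $\omega=\mu/(\mu+D(\cdot,x_0))$, we have
\begin{equation}\label{size}
B\approx\eps(\mu+D(\cdot,x_0))^{-s}\approx\mu^{-s/2}\omega^s,\qquad B^{q-1}\approx\mu^{-\gamma}\omega^{2\gamma}.
\end{equation}
Since $sq=n+1+\gamma$, it follows that
\begin{equation}\label{moment}
\int_SB^q\,(\mu+D(\cdot,x_0))^y\leq C\eps\mu^y\qquad\mbox{for fixed }y\in[0,\gamma).
\end{equation}
Moreover,
\begin{equation}\label{pot}
K(\mu^{-\gamma}\omega^{\gamma+y})\leq C\omega^y\qquad\mbox{for fixed }y\in(0,s).
\end{equation}
Indeed, let $\delta=\mu+D(\zeta,x_0)$. Where $D(\zeta,\eta)<\delta/8$ we have $\mu+D(\eta,x_0)\geq c\delta$, and elsewhere $D(\zeta,\eta)\geq c(\delta+D(\eta,x_0))$. As $\gamma+y<n+1$, each region contributes at most $C\delta^{-y}$ to $\int_SD(\zeta,\eta)^{-s}(\mu+D(\eta,x_0))^{-\gamma-y}\dd\eta$.

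The map
$$\varphi(\zeta)=\frac{(r-z)x_0-\sqrt{1-r^2}\,(\zeta-zx_0)}{1-rz},\qquad z=\la\zeta,x_0\ra,$$
is an involution of $S$ commuting with $G_0$. Its Jacobian is $B^{q+1}$, and $D(\varphi\zeta,\varphi\eta)^s=B(\zeta)B(\eta)D(\zeta,\eta)^s$; see \cite[\S2.2 and \S3.3]{Rudin}. Therefore
\begin{equation}\label{cov}
K\big(B^q\,(g\circ\varphi)\big)=B\,(Kg)\circ\varphi.
\end{equation}
In particular $K(B_x^q)=B_x$. By \eqref{kernel} and \eqref{cov}, the function
$$Z=B\,{\rm Re}\la\varphi(\cdot),x_0\ra=B\,{\rm Re}\frac{r-z}{1-rz}$$
satisfies $Z=qK(B^{q-1}Z)$ and $|Z|\leq B$. Integrating and using dominated convergence, we obtain
\begin{equation}\label{Z}
\frac q\eps\int_SB^{q-1}Z=\frac1\eps\int_SZ\to\frac1{c_*}\qquad\mbox{as }r\to1.
\end{equation}

\begin{lemma}\label{linear}
Let $g\in L^\infty(S)$ be $G_0$-invariant with $\int_SgZ=0$. There is a $G_0$-invariant $\psi\in C(S)$, depending continuously on $(r,g)$, such that
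$$\psi=K(qB^{q-1}\psi+g)\qquad\mbox{and}\qquad|\psi|\leq CK|g|\quad\mbox{on }S.$$
\end{lemma}

\begin{proof}
Write $g=B^q(\tilde g\circ\varphi)$ and $\psi=B(\tilde\psi\circ\varphi)$. By \eqref{cov}, we need $\tilde\psi=K(q\tilde\psi+\tilde g)$ and $|\tilde\psi|\leq CK|\tilde g|$. The real $G_0$-invariant elements of the space \eqref{kernel} are the multiples of ${\rm Re}\la\cdot,x_0\ra$, and $\int_S\tilde g\,{\rm Re}\la\cdot,x_0\ra=\int_SgZ=0$. Thus $\tilde g$ is orthogonal to that space. Let $\mathcal R$ be the bounded operator on $L^2$ that vanishes on \eqref{kernel} and inverts $I-qK$ on its orthogonal complement. Then $\tilde\psi=\mathcal RK\tilde g$ is an invariant solution, and for every $J$
$$\tilde\psi=\sum_{j=1}^{2J}q^{j-1}K^j\tilde g+q^{2J}K^J\mathcal RK^{J+1}\tilde g.$$
We have $K^2|\tilde g|\leq CK|\tilde g|$, because $\max\{D(\zeta,\eta'),D(\eta',\eta)\}\geq D(\zeta,\eta)/4$ for every $\eta'$. For large $J$, Young's inequality shows that $K^J$ maps $L^1$ to $L^2$ and $L^2$ to $L^\infty$. The last term is therefore bounded by $C\|\tilde g\|_1\leq CK|\tilde g|$. Finally, for large finite $p$, the map $(r,g)\mapsto\tilde g\in L^p$ is continuous, and the formula above defines a bounded operator from $L^p$ to $C(S)$.
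\end{proof}

\section{Proof of the main theorem}\label{sec3}

Let $\Kb g$ denote the average of $Kg$ over $G$. It has the symmetric kernel
$$\Kb(\zeta,\eta)=c_*\int_GD(\zeta,\mathsf g\eta)^{-s}\dd\mathsf g.$$
We set
$$h=0\quad\mbox{if }s\geq1,\qquad\qquad h=\frac{\Kb(\cdot,x_0)}{\Kb(x_0,x_0)}\quad\mbox{if }s<1.$$

\subsection{Positivity of a Green function}\label{s31}
In this subsection $s<1$, that is, $\gamma>n$. Averaging first over the maps $e^{it}I$, we find
\begin{equation}\label{F}
\Kb(\zeta,\eta)=c_*\int_GF\big(|\la\zeta,\mathsf g\eta\ra|^2\big)\dd\mathsf g,\qquad F(y)=\sum_{j\geq0}\Big(\frac{(s/2)_j}{j!}\Big)^2y^j,
\end{equation}
where $(\cdot)_j$ is the rising factorial. The coefficients of $F$ are $\approx(1+j)^{s-2}$, so $\Kb(\cdot,\cdot)$ and $h$ are continuous. The Green function of $S\setminus\Sigma$ in the class of $G$-invariant functions is
$$\mathcal G(\zeta,\eta)=\Kb(\zeta,\eta)-\Kb(x_0,x_0)h(\zeta)h(\eta).$$
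The corresponding operator is $\mathcal Gg=\Kb g-(\Kb g)(x_0)h$. In particular $\mathcal G1=1-h$.

\begin{proposition}\label{green}
We have $0\leq\mathcal G(\zeta,\eta)\leq C(1-h(\eta))$ on $S\times S$, and $\mathcal G(\zeta,\eta)>0$ if $\zeta,\eta\notin\Sigma$.
\end{proposition}

The proof rests on three properties of the functions
$$H(y,\phi)=\frac1\ell\sum_{\vartheta\in\Theta}e^{y\cos(\vartheta+\phi)},\qquad H_0(y)=H(y,0),\qquad\widehat H(y,\phi)=\frac{H(y,\phi)}{H_0(y)},$$
where $y\geq0$ and $\Theta=\frac{2\pi}\ell\mathbb Z/2\pi\mathbb Z$. The first two come from the duplication method of Ginibre \cite{Gin}. They are analogues of inequalities of Regev and Stephens-Davidowitz \cite{RS} and of Messager, Miracle-Sol\'e and Pfister \cite{MMP}, respectively.

\begin{lemma}\label{corr}
The following statements hold$:$
\begin{enumerate}
\item[{\rm(i)}] $\widehat H(y,\phi+\phi')+\widehat H(y,\phi-\phi')\geq2\widehat H(y,\phi)\widehat H(y,\phi');$
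\item[{\rm(ii)}] $\widehat H(y,\phi)$ is non-increasing in $y;$
\item[{\rm(iii)}] for $r,r'\in[0,1]$, $H_0(ry)/H_0(y)$ is non-increasing in $y$, and $H_0(rr'y)H_0(y)\geq H_0(ry)H_0(r'y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta_j=\Theta+j\pi/\ell$ for $j=0,1$. The homomorphism $(x,x')\mapsto(x+x',x-x')$ from $\Theta_0^2\cup\Theta_1^2$ onto $\Theta^2$ is two-to-one. Hence
$$H(y,b+b')H(y,b-b')=L(b,b'):=\frac1{2\ell^2}\sum_{j=0}^1\ \sum_{x,x'\in\Theta_j}e^{2y\cos(x+b)\cos(x'+b')}.$$
Expanding the exponential shows that $L$ is a positive semidefinite kernel, so $2L(b,b')\leq L(b,b)+L(b',b')$. For $b=\frac{\phi+\phi'}2$ and $b'=\frac{\phi-\phi'}2$, this is (i). The same substitution, with $b=b'=\phi/2$, gives
$$H(y,\phi)H_0'(y)-\partial_yH(y,\phi)H_0(y)=\frac1{\ell^2}\sum_{j=0}^1\ \sum_{x,x'\in\Theta_j+\phi/2}\sin x\,\sin x'\,e^{2y\cos x\cos x'}.$$
After expanding the exponential, the right side is a sum of squares, which proves (ii). Finally, the Taylor coefficients of $H_0$ are non-negative, because the powers of the cosine have non-negative Fourier coefficients. So $x\mapsto\log H_0(e^x)$ is convex and non-decreasing, and (iii) follows.
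\end{proof}

\begin{proof}[Proof of Proposition \ref{green}]
\textit{Positivity.} Take independent random variables with the laws Gamma$(\frac s2)$ and Beta$(\frac s2,1-\frac s2)$. The $j$-th moment of their product is $(s/2)_j^2/j!$. If $\nu$ is the law of half this product, then $\nu$ has support $[0,\infty)$ and $F(y)=\int e^{2\kappa y}\dd\nu(\kappa)$. Thus
$$\Kb=c_*\int E_\kappa\dd\nu(\kappa),\qquad E_\kappa(\zeta,\eta)=\int_Ge^{2\kappa|\la\zeta,\mathsf g\eta\ra|^2}\dd\mathsf g.$$
In this proof, put
$$b=|\zeta_1|^2+|\zeta_2|^2,\qquad d=|\zeta_1|^2-|\zeta_2|^2,\qquad re^{i\phi}=2\zeta_1\overline{\zeta_2},$$
so that $b,r\in[0,1]$, and use primes for the same quantities of $\eta$. Then
$$2|\zeta_1\overline{\eta_1}+\zeta_2\overline{\eta_2}|^2=bb'+dd'+rr'\cos(\phi-\phi').$$
The group $G$ fixes $b'$ and $r'$, and acts by $d'\mapsto\pm d'$ and $\phi'\mapsto\pm\phi'+\vartheta$, with independent signs and $\vartheta\in\Theta$. Jensen's inequality, applied to the averages over $\eta''\mapsto\pm\eta''$ and then over $d'\mapsto\pm d'$, gives
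$$E_\kappa(\zeta,\eta)\geq\tfrac12e^{\kappa bb'}\big(H(\kappa rr',\phi+\phi')+H(\kappa rr',\phi-\phi')\big),$$
with equality for $\eta=x_0$. In particular $E_\kappa(x_0,x_0)=e^\kappa H_0(\kappa)$ and
$$h_\kappa(\zeta):=\frac{E_\kappa(\zeta,x_0)}{E_\kappa(x_0,x_0)}=e^{-\kappa(1-b)}\frac{H_0(\kappa r)}{H_0(\kappa)}\widehat H(\kappa r,\phi).$$
By Lemma \ref{corr}, $h_\kappa(\zeta)$ is non-increasing in $\kappa$. The same lemma and $bb'\geq b+b'-1$ yield
$$E_\kappa(\zeta,\eta)\geq e^{\kappa bb'}H_0(\kappa rr')\widehat H(\kappa r,\phi)\widehat H(\kappa r',\phi')\geq E_\kappa(x_0,x_0)h_\kappa(\zeta)h_\kappa(\eta).$$
Let $\tilde\nu$ be the probability measure proportional to $E_\kappa(x_0,x_0)\dd\nu(\kappa)$. Then $h=\int h_\kappa\dd\tilde\nu$, and so
$$\frac{\mathcal G(\zeta,\eta)}{\Kb(x_0,x_0)}\geq\frac12\iint\big(h_\kappa(\zeta)-h_{\kappa'}(\zeta)\big)\big(h_\kappa(\eta)-h_{\kappa'}(\eta)\big)\dd\tilde\nu(\kappa)\dd\tilde\nu(\kappa')\geq0.$$
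We have $h_0=1$. Since $E_\kappa(x_0,x_0)\geq e^{2\kappa}/\ell$, we also have $h_\kappa\to0$ on $S\setminus\Sigma$ as $\kappa\to\infty$. Hence the double integral is positive for $\zeta,\eta\notin\Sigma$. It follows that $1-h=\mathcal G1>0$ on $S\setminus\Sigma$.

\textit{Upper bound.} By continuity and invariance, it suffices to consider $\eta=\eta_\rho=\cos\rho\;x_0+\sin\rho\;\xi$ with $\rho$ small. We shall use that
$$\sum_{j\geq1}j^{s-2}\min\{1,j\rho^2\}\approx\rho^{2-2s}.$$
By \eqref{F}, $\Kb(\eta_\rho,x_0)$ is the sum of $c_*F(\cos^2\rho)/\ell$ and the contribution of the other circles, which is smooth and even in $\rho$. Therefore $1-h(\eta_\rho)\approx\rho^{2-2s}$.

For any $\zeta\in S$, the function $Y(\rho)=|\la\zeta,\eta_\rho\ra|^2$ has the form $y_1+y_2\cos(2\rho-y_3)$ and takes values in $[0,1]$. Thus $|Y''|\leq2$ and $(Y')^2\leq4(1-Y)$, whence $|(Y^j)''|\leq Cj$ and
$$|Y(\rho)^j+Y(-\rho)^j-2Y(0)^j|\leq C\min\{1,j\rho^2\}.$$
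Since $\Kb(\zeta,\eta_\rho)$ is even in $\rho$, \eqref{F} gives $|\Kb(\zeta,\eta_\rho)-\Kb(\zeta,x_0)|\leq C\rho^{2-2s}$. We conclude by writing
$$\mathcal G(\zeta,\eta)=\Kb(\zeta,\eta)-\Kb(\zeta,x_0)+\Kb(\zeta,x_0)(1-h(\eta)).\qedhere$$
\end{proof}

\subsection{The limit problem}\label{s32}
From now on $s\in(0,n+1)$ is arbitrary. Consider the completely continuous map
$$\mathcal T(v,a)=\big(\Kb[(v-ah)_+^q],\ v(x_0)\big),\qquad(v,a)\in C(S)\times\mathbb R.$$
In the construction below, $v$ will be the regular part of the solution and $ah$ the limit of the sum of the bubbles. We refer to \cite{Deim} for the standard properties of the Leray--Schauder degree.

\begin{proposition}\label{limit}
There are $A>1$ and an open set $\mathcal O\subset\{(v,a):\|v\|_\infty<A,\ A^{-1}<a<A\}$ such that $\mathcal T$ has no fixed point on $\partial\mathcal O$, $\deg(I-\mathcal T,\mathcal O,0)\neq0$, and every fixed point in $\mathcal O$ satisfies $v-ah>0$ on $S\setminus\Sigma$.
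\end{proposition}

\begin{proof}
Let $s\geq1$. Then $(1,1)$ is a fixed point, at which $\mathcal T$ has the derivative $(\dot v,\dot a)\mapsto(q\Kb\dot v,\dot v(x_0))$. A solution of $\dot v=q\Kb\dot v$ is $G$-invariant and lies in the space \eqref{kernel}, so it vanishes because $-I\in G$. Thus $(1,1)$ is isolated with index $\pm1$, and we let $\mathcal O$ be a small ball around it.

Let $s<1$. Suppose that $(v,a)=\mathcal T(v,a)+(y,0)$ for a constant $y\geq0$, and put $w=v-ah$. Then $w=\mathcal G(w_+^q+y)\geq0$. By Proposition \ref{green} and the symmetry of $\mathcal G$,
$$\|w\|_\infty\leq C_1\int_S(1-h)(w^q+y)=C_1\int_Sw.$$
Hence $w\geq\|w\|_\infty/(2C_1)$ on a set of measure at least $1/(2C_1)$. Since $1-h>0$ almost everywhere,
$$\|w\|_\infty\geq\int_Sw=\int_S(1-h)(w^q+y)\geq c\big(\|w\|_\infty^q+y\big).$$
This bounds $w$ and $y$, and then also $v=\Kb(w^q)+y$ and $a$. In particular there is no solution for large $y$, so $I-\mathcal T$ has degree $0$ on large balls.

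At the origin $\mathcal T$ has the nilpotent derivative $(\dot v,\dot a)\mapsto(0,\dot v(x_0))$, so the origin is an isolated fixed point of index $1$. The other fixed points thus form a compact set of total index $-1$. For each of them $w\not\equiv0$, so $a=\Kb(w^q)(x_0)>0$ and $w=\mathcal G(w^q)>0$ on $S\setminus\Sigma$. We let $\mathcal O$ be a small neighborhood of this set.
\end{proof}

\subsection{Gluing}\label{s33}
Let $k$ be a large multiple of $\ell$, and let $\mathcal O_k$ be the set of $(v,a)\in\mathcal O$ for which $v$ is $G_k$-invariant. All estimates below are uniform in $(v,a)\in\overline{\mathcal O_k}$ and in the point of $S$. In particular, $o(F)$ denotes a quantity bounded by $F$ times a numerical sequence that tends to $0$ as $k\to\infty$.

Put
$$N_k=\sum_{x\in\mathcal P_k\setminus\{x_0\}}D(x_0,x)^{-s},\qquad\sigma(y)=\sum_{1\leq j\leq y}j^{-s},\qquad\theta=\frac1{\sigma(k)}.$$
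Then $N_k\approx k^s\sigma(k)\geq k$. Also, $\theta\approx1$, $1/\log k$ or $k^{s-1}$ according as $s>1$, $s=1$ or $s<1$. We determine the parameter $r$ of the bubbles by
\begin{equation}\label{param}
\eps=a/N_k,\qquad\mbox{so that}\qquad\eps\approx\theta k^{-s},\quad\eps k\leq C,\quad\mu\approx\theta^{2/s}k^{-2}.
\end{equation}
Fix $0<\alpha<\min\{1,s,\gamma\}$ such that
\begin{equation}\label{alpha}
(k\mu)^\alpha=o(\theta^2).
\end{equation}
Any $\alpha$ will do if $s\geq1$, and any $\alpha$ close to $s$ will do if $s<1$ (in which case $\gamma>1$). Fix also $\beta_0,\beta$ with $(1-s)_+<\beta_0<\beta<\min\{1,\gamma\}$. In each of the three cases,
\begin{equation}\label{beta}
\theta\,\sigma(ky)\geq cy^{\beta_0}\quad\mbox{for }\tfrac1k\leq y\leq1;\qquad\mbox{in particular}\quad k^{-\beta}=o(\theta).
\end{equation}

Sums over $x$ will run over $\mathcal P_k$. Let
$$W=\sum_xB_x,\qquad W'=W-B,\qquad\Omega_x=\{D(\cdot,x)<1/k\},\qquad\Omega=\Omega_{x_0},$$
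and let $V$ be the set of $\zeta\in S$ such that $D(\zeta,x_0)\leq D(\zeta,x)$ for all $x\in\mathcal P_k$. The images of $V$ under $G_k$ cover $S$. Distinct points of $\mathcal P_k$ satisfy $D\geq6/k$, so $\Omega\subset V$, and $V$ meets no other $\Omega_x$. Note that
\begin{equation}\label{Wlim}
W-ah\to0\quad\mbox{and}\quad\max_xB_x\to0\qquad\mbox{locally uniformly on }S\setminus\Sigma.
\end{equation}
For $s\geq1$ this holds because $\eps k\to0$. For $s<1$ it follows from the convergence of Riemann sums, since $c_*N_k/(k\ell)\to\Kb(x_0,x_0)$. Finally, define the weighted mean
$$M(g)=\int_\Omega B^{q-1}Zg\Big/\int_\Omega B^{q-1}Z.$$

\begin{lemma}\label{est}
The following estimates hold$:$
\begin{enumerate}
\item[{\rm(i)}] $B\leq C\theta$ outside $\Omega$. On $V$, $W'\leq C$ and $\sum_{x\neq x_0}K(\one_{\Omega_x}B_x^{q-1})=o(\theta)$.
\item[{\rm(ii)}] On $S$, $K(B^{q-1})\leq C$, $K(B^{q-1})=o(\theta+B)$ and $K(B^{q-1-\alpha/s})=o(\theta)$.
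\item[{\rm(iii)}] $|M(g)|\leq C\sup_\Omega|g|$ and $M(W')=a+o(\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first bound follows from \eqref{size} and \eqref{param}. For $\zeta\in V$ and $x\neq x_0$ we have $D(\zeta,x)\geq D(x_0,x)/4$, so $W'(\zeta)\leq C\eps N_k\leq C$. If also $\eta\in\Omega_x$, then $D(\zeta,\eta)\geq(\frac12-\frac1{\sqrt6})^2D(x_0,x)$. Since
$$\int_\Omega B^{q-1}\leq C\mu^\alpha\int_\Omega D(\cdot,x_0)^{-\gamma-\alpha}\leq C\mu^\alpha k^{\alpha-s},$$
the sum in (i) is at most $C(k\mu)^\alpha k^{-s}N_k\leq C(k\mu)^\alpha/\theta=o(\theta)$.

(ii) By \eqref{size} and \eqref{pot}, $K(B^{q-1})\leq C\omega^\alpha\leq C$. Outside $\Omega$ we have $\omega^\alpha\leq(k\mu)^\alpha=o(\theta)$. In $\Omega$ we have $\omega\geq k\mu/2$, so
$$\omega^\alpha/B\leq C\mu^{s/2}(k\mu)^{\alpha-s}\leq C(k\mu)^\alpha/\theta\to0.$$
Next, $B^{q-1-\alpha/s}\approx\mu^{\alpha/2-\gamma}\omega^{2\gamma-\alpha}$ and $2\gamma-\alpha>\gamma$. So \eqref{pot}, with a small $y$, gives $K(B^{q-1-\alpha/s})\leq C\mu^{\alpha/2}=o(\theta)$.

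(iii) By \eqref{moment}, $\int_SB^q\leq C\eps$ and $\int_{S\setminus\Omega}B^q\leq C\eps(k\mu)^\alpha=o(\eps)$. By \eqref{Z}, the denominator of $M$ is therefore $\approx\eps$, which gives the first bound. For $\zeta\in\Omega$ and $x\neq x_0$, the numbers $|1-r\la\zeta,x\ra|$ and $D(x_0,x)$ are comparable and differ by at most $\mu+C\sqrt{D(\zeta,x_0)D(x_0,x)}$. Hence, on $\Omega$,
$$|W'-a|\leq C\big(k(\mu+D(\cdot,x_0))\big)^{1/2}\leq C\big(k(\mu+D(\cdot,x_0))\big)^{\alpha/2}.$$
Now \eqref{moment} gives $|M(W')-a|\leq C(k\mu)^{\alpha/2}=o(\theta)$.
\end{proof}

Given $(v,a)\in\overline{\mathcal O_k}$, let $\psi$ be the function provided by Lemma \ref{linear} for
$$g=q\one_\Omega B^{q-1}\big(v-W'-M(v-W')\big),$$
which is $G_0$-invariant and orthogonal to $Z$. For $x=\mathsf gx_0$ with $\mathsf g\in G_k$, put $\psi_x=\psi\circ\mathsf g^{-1}$, and let $\Psi'=\sum_{x\neq x_0}\psi_x$. Since $|g|\leq C\one_\Omega B^{q-1}$, Lemma \ref{est} gives
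\begin{equation}\label{psi}
|\psi|\leq C,\qquad\psi=o(\theta+B),\qquad\sum_{x\neq x_0}|\psi_x|=o(\theta)\qquad\mbox{on }V.
\end{equation}
We look for a solution of the form
\begin{equation}\label{ansatz}
U=v+\sum_x\psi_x-W.
\end{equation}
We first cut off the negative part of the nonlinearity away from $\Sigma$; the cut-off will turn out to be inactive. Let
$$T_k=\Big\{\zeta\in S:\min_{\eta\in\Sigma}D(\zeta,\eta)<k^{-1/2}\Big\},\qquad f_k(U)=U_+^q-\one_{T_k}U_-^q,$$
and define
\begin{gather*}
R=f_k(U)+\sum_x\Big(B_x^q-qB_x^{q-1}\psi_x-q\one_{\Omega_x}B_x^{q-1}(v-W+B_x)\Big),\\
\mathcal T_k(v,a)=\big(KR,\ a+M(v-W')\big).
\end{gather*}
The function $R$ is $G_k$-invariant, and for fixed $k$ the map $\mathcal T_k$ is continuous and compact on $\overline{\mathcal O_k}$. At a fixed point we have $M(v-W')=0$, and therefore $v=KR=Kf_k(U)+W-\sum_x\psi_x$. This means that
\begin{equation}\label{trunc}
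U=Kf_k(U).
\end{equation}

Let $\Omega^*=\bigcup_x(\Omega_x\cap\{B_x>1\})$, and split $R=R_1+R_2$ with $R_2=\one_{\Omega^*}R$.

\begin{lemma}\label{rem}
We have $\|R_1\|_\infty\leq C$, $\|KR_2\|_\infty=o(\theta)$ and $\|KR-\Kb[(v-ah)_+^q]\|_\infty\to0$.
\end{lemma}

\begin{proof}
By invariance, it suffices to prove the first two bounds on $V$. There $U=-B+b$, where $b=v-W'+\psi+\Psi'$ is bounded, and the terms of $R$ with $x\neq x_0$ have a bounded sum. On $V\setminus\Omega^*$ the function $B$ is bounded too, so $|R_1|\leq C$. On $V\cap\Omega^*\subset T_k$,
$$R=\big(f(-B+b)+B^q-qB^{q-1}b\big)+qB^{q-1}\Psi'+O(1).$$
The first bracket is $O(B^{q-2})$: use Taylor's formula where $B\geq2|b|$, and $1<B\leq C$ elsewhere. Since $q-1-\alpha/s\geq\max\{0,q-2\}$, we get
$$|R|\leq CB^{q-1-\alpha/s}+o(\theta)B^{q-1}\leq CB^{q-1}\qquad\mbox{on }V\cap\Omega^*.$$
We apply Lemma \ref{est}(ii) to the part of $R_2$ in $\Omega$, and Lemma \ref{est}(i) to the parts in the other $\Omega_x$. This gives $K|R_2|=o(\theta)$ on $V$.

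By \eqref{Wlim} and \eqref{psi}, the uniformly bounded function $R_1-(v-ah)_+^q$ tends to zero locally uniformly on $S\setminus\Sigma$, hence in $L^p$ for every finite $p$. Thus $\|KR-K[(v-ah)_+^q]\|_\infty\to0$. The functions $K[(v-ah)_+^q]$ are equicontinuous and $G_k$-invariant. Their averages over $G$ equal their averages over the maps $e^{it}I$ with $0\leq t\leq2\pi/k$, and so differ from them by $o(1)$.
\end{proof}

\begin{proposition}\label{exist}
For large $k$, the map $\mathcal T_k$ has a fixed point $(v_k,a_k)\in\mathcal O_k$. Every subsequence of $(v_k,a_k)$ has a further subsequence converging to a fixed point of $\mathcal T$ in $\mathcal O$.
\end{proposition}

\begin{proof}
Suppose that, along a sequence $k\to\infty$, the pair $(v_k,a_k)\in\overline{\mathcal O_k}$ is a fixed point of $y_k\mathcal T_k+(1-y_k)\mathcal T$ with $y_k\in[0,1]$. By Lemma \ref{rem}, $v_k-\Kb[(v_k-a_kh)_+^q]\to0$ uniformly. Since $\Kb$ is compact, a subsequence of $(v_k,a_k)$ converges to some $(v,a)\in\overline{\mathcal O}$ with $v=\Kb[(v-ah)_+^q]$. As $M(1)=1$ and $\Omega$ shrinks to $x_0$, Lemma \ref{est}(iii) gives
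$$a_k+M(v_k-W')=M(v_k)+o(1)\to v(x_0).$$
Hence $a=v(x_0)$. So $(v,a)$ is a fixed point of $\mathcal T$, and it does not lie on $\partial\mathcal O$.

This proves the second assertion. It also shows that, for large $k$, the linear homotopy from $\mathcal T$ to $\mathcal T_k$ has no fixed point on the boundary of $\mathcal O_k$ in the space of $G_k$-invariant pairs. The range of $\mathcal T$ lies in that space. By homotopy invariance and the reduction property of the degree,
$$\deg(I-\mathcal T_k,\mathcal O_k,0)=\deg(I-\mathcal T,\mathcal O_k,0)=\deg(I-\mathcal T,\mathcal O,0)\neq0.\qedhere$$
\end{proof}

\subsection{The nodal set}\label{s34}
Let $U=U_k$ be the function \eqref{ansatz} at the fixed point $(v,a)=(v_k,a_k)$. We use the coordinates \eqref{coord} near $\Sigma_0$, and their images under $G_k$ near the other circles.

\begin{proposition}\label{nodal}
There are constants $0<\Lambda_1<\Lambda_2$ such that, for large $k$, the function $U$ is a $C^1$ solution of \eqref{IE} and
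\begin{enumerate}
\item[{\rm(i)}] $U<0$ in the $\ell$ tubes $\{k\rho^2\leq\Lambda_1\};$
\item[{\rm(ii)}] $U>0$ outside the $\ell$ tubes $\{k\rho^2<\Lambda_2\};$
\item[{\rm(iii)}] $\partial_\rho U>0$ where $\Lambda_1\leq k\rho^2\leq\Lambda_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Near $\Sigma$ it suffices, by symmetry, to consider the points \eqref{coord} with $|t|\leq\pi/k$ and $\rho\leq\rho_*$. Here $\rho_*>0$ is a small constant, so that these points belong to $V$ and stay away from the other circles.

\smallskip
\textit{Step 1: an expansion of $U$.} Since $v=KR_1+o(\theta)$, Lemma \ref{holder} gives $v=v(x_0)+O(D(\cdot,x_0)^\beta)+o(\theta)$. By \eqref{beta} and Lemma \ref{est}(iii), $M(v)=v(x_0)+o(\theta)$. On the other hand, $M(v)=M(W')=a+o(\theta)$. Together with \eqref{psi}, this yields
\begin{equation}\label{exp0}
U=a-W+O(\rho^{2\beta})+o(\theta+B).
\end{equation}
Define $\tau$ by $e^{-\tau}=r\cos\rho$, so that $\rho^2/2\leq\tau\leq C(\rho^2+k^{-2})$. Put
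$$p_\tau(y)=\Big(4\sinh^2\frac\tau2+4\sin^2\frac y2\Big)^{-s/2},$$
$$P(\tau,t)=\sum_{j=0}^{k-1}p_\tau\Big(t+\frac{2\pi j}k\Big),\qquad P_*=\sum_{j=1}^{k-1}p_0\Big(\frac{2\pi j}k\Big).$$
Write $W=W_0+W_1$, where $W_0$ is the sum of the bubbles centered on $\Sigma_0$. Since $|1-e^{-\tau+iy}|^{-s}=e^{s\tau/2}p_\tau(y)$, we have
$$B=\eps e^{s\tau/2}p_\tau(t),\qquad W_0=\eps e^{s\tau/2}P(\tau,t).$$
The function $W_1/\eps$ is even in $\rho$, and it is a sum of $(\ell-1)k$ terms with bounded derivatives in $(r,t,\rho)$. At $(1,0,0)$ it equals $N_k-P_*$. As $\eps k\leq C$,
\begin{equation}\label{W1}
W_1=a-\eps P_*+O(\rho^2+k^{-1}),\qquad\partial_\rho W_1=O(\rho).
\end{equation}
Also $W_0-\eps P=O(\tau(1+B))$, where $B\leq C$ outside $\Omega$ and $\tau\leq C/k$ in $\Omega$. So \eqref{exp0} becomes
\begin{equation}\label{exp}
U=\eps\big(P_*-P(\tau,t)\big)+O(\rho^{2\beta})+o(\theta+B).
\end{equation}

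\smallskip
\textit{Step 2: proof of} (i). The function $p_0$ is convex on $(0,2\pi)$. Hence $\sum_{j=1}^{k-1}p_0(t+2\pi j/k)$ is convex and even in $t$, and it is at least $P_*$. Since $p_0(y)-p_\tau(y)\leq C\tau^2|\sin\frac y2|^{-s-2}$, we get
$$P(\tau,t)-P_*\geq p_\tau(t)-C\tau^2k^{s+2}.$$
For $k\rho^2\leq1$ we have $p_\tau(t)\geq ck^s$, so both error terms in \eqref{exp} are $o(\eps p_\tau(t))$. If $\Lambda_1$ is small, it follows that $U\leq-\frac12\eps p_\tau(t)<0$ for $k\rho^2\leq\Lambda_1$.

\smallskip
\textit{Step 3: proof of} (ii). The total variation of $p_\tau$ over a period is at most $2p_\tau(0)\leq2\tau^{-s}$, so $|P(\tau,t)-P(\tau,0)|\leq2\tau^{-s}$. Moreover, $p_\tau\leq p_0$ everywhere, and $p_\tau(y)\leq2^{-s/2}p_0(y)$ for $0<y\leq\tau$. Therefore
$$P_*-P(\tau,t)\geq ck^s\sigma\Big(\frac{k\tau}{2\pi}\Big)-3\tau^{-s}.$$
If $\Lambda_2$ is large and $k\rho^2\geq\Lambda_2$, the right side is at least $ck^s\sigma(k\rho^2)$, and $B\leq C\theta$. Then \eqref{exp} and \eqref{beta} give, for large $k$,
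$$U\geq c\,\theta\sigma(k\rho^2)-C\rho^{2\beta}\geq c\rho^{2\beta_0}-C\rho^{2\beta}.$$
This is positive for $\rho\leq\rho_0$, where $\rho_0\in(0,\rho_*]$ does not depend on $k$. Outside the tubes $\{\rho<\rho_0\}$, we have $U-(v_k-a_kh)\to0$ uniformly, by \eqref{Wlim} and \eqref{psi}. By Propositions \ref{limit} and \ref{exist}, $v_k-a_kh\geq c$ there for large $k$. This proves (ii).

In particular $U>0$ outside $T_k$. Thus $f_k(U)=f(U)$, and \eqref{trunc} is the equation \eqref{IE}.

\smallskip
\textit{Step 4: a rough gradient bound.} We have $\|U\|_\infty^{q-1}\leq C\mu^{-\gamma}$. For $\mathsf g\in{\bf U}(n+1)$, the splitting $U=K_\delta f(U)+K^\delta f(U)$ gives
$$\|U\circ\mathsf g-U\|_\infty\leq C(\delta/\mu)^\gamma\|U\circ\mathsf g-U\|_\infty+C\delta^{-s-1}\|U\|_\infty^q\|\mathsf g-I\|.$$
We take for $\delta$ a small multiple of $\mu$ and absorb the first term. By \eqref{param}, $U$ is then Lipschitz with constant at most $k^{C_2}$, for some fixed $C_2$.

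For a skew-Hermitian matrix $X$, write $XU(\zeta)=\frac{\rm d}{{\rm d}y}U(e^{yX}\zeta)|_{y=0}$. In the sense of distributions $XU=K(f'(U)XU)$, and the right side is continuous. Since these vector fields span the tangent spaces of $S$, we conclude that $U\in C^1(S)$.

\smallskip
\textit{Step 5: proof of} (iii). Fix a point $\zeta_0$ with coordinates $(t,\rho,\xi)$ and $\Lambda_1\leq k\rho^2\leq\Lambda_2$. There $\tau\approx1/k$ and $\partial_\rho\tau=\tan\rho\approx k^{-1/2}$, while $B\leq C\theta$ and $W\leq C$. All the terms of $P$ decrease in $\tau$, so $-\partial_\tau P\geq-\partial_\tau p_\tau(t)\geq ck^{s+1}$. Using \eqref{W1} and $k\theta\to\infty$, we obtain
$$-\partial_\rho W(\zeta_0)\geq c\,\theta k^{1/2}-Ck^{-1/2}\geq\tfrac c2\,\theta k^{1/2}.$$
It remains to prove that
\begin{equation}\label{goal}
\partial_\rho(U+W)(\zeta_0)=o(\theta k^{1/2}).
\end{equation}

Let $X$ be the skew-Hermitian matrix with $Xx_0=\xi$ and $X\xi=-x_0$ that vanishes on $\{x_0,\xi\}^\perp$. At $\zeta_0$ it acts as $\partial_\rho$, and $\la X\zeta_0,\zeta_0\ra=0$. Fix an integer $J\geq C_2/\gamma$, and put
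$$\delta=c_1/k,\qquad\mathcal B_j=\{D(\cdot,\zeta_0)\leq j^2\delta\}.$$
We choose the constant $c_1>0$ so small that $D(\zeta,x)\geq c/k$ for all $\zeta\in\mathcal B_{J+1}$ and $x\in\mathcal P_k$. Then $W$ and $U$ are bounded on $\mathcal B_{J+1}$. For $\zeta\in\mathcal B_{J+1}$ and $\eta\in S$,
$$|\la X\zeta,\eta\ra|\leq2|\zeta-\zeta_0|+|\zeta-\eta|\leq C\big(k^{-1/2}+D(\zeta,\eta)^{1/2}\big),$$
which is at most $Ck^{1/2}D(\zeta,\eta)$ when $D(\zeta,\eta)\geq c/k$. Consequently, for every bounded $g$,
\begin{equation}\label{far}
|XK^\delta g|\leq Ck^{1/2}K|g|,\qquad|XB_x|\leq Ck^{1/2}B_x\qquad\mbox{on }\mathcal B_{J+1}.
\end{equation}
Since $|f(U)|\leq C(1+\sum_xB_x^q)$, we have $K|f(U)|\leq C(1+W)$. From the identity $XU=K_\delta(f'(U)XU)+XK^\delta f(U)$, together with \eqref{near} and \eqref{far}, we get
$$\sup_{\mathcal B_j}|XU|\leq Ck^{-\gamma}\sup_{\mathcal B_{j+1}}|XU|+Ck^{1/2},\qquad1\leq j\leq J.$$
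Iterating this and using Step 4, we find that $|XU|\leq Ck^{1/2}$ on $\mathcal B_1$.

Now $U+W=K\tilde R$, where $\tilde R=f(U)+\sum_xB_x^q$. By the last bound and \eqref{far}, $|X\tilde R|\leq Ck^{1/2}$ on $\mathcal B_1$, so
$$|XK_\delta\tilde R(\zeta_0)|\leq Ck^{1/2-\gamma}.$$
Split $\tilde R=\tilde R_1+\tilde R_2$ with $\tilde R_2=\one_{\Omega^*}\tilde R$. Since $U=-B+O(1)$ on $V$, the $G_k$-invariant function $\tilde R_1$ is bounded, and $|\tilde R_2|\leq C\sum_x\one_{\Omega_x}B_x^{q-1}$. We apply Lemma \ref{holder} to $\tilde R_1$, and \eqref{far} and Lemma \ref{est} to $\tilde R_2$. This gives
$$|XK^\delta\tilde R_1(\zeta_0)|\leq C\rho\,\delta^{\beta-1}\leq Ck^{1/2-\beta},\qquad XK^\delta\tilde R_2(\zeta_0)=o(\theta k^{1/2}).$$
As $k^{-\gamma}\leq k^{-\beta}=o(\theta)$, these three estimates prove \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s35}
Let $k$ be large. By Proposition \ref{nodal} and the implicit function theorem, $0$ is a regular value of $U_k$, and its zero set consists of one $C^1$ graph
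$$\rho=\rho_k(t,\xi)\approx k^{-1/2},\qquad(e^{it},\xi)\in S^1\times S^{2n-1},$$
around each of the $\ell=m-1$ circles of $\Sigma$. The set $\{U_k<0\}$ is the union of the $\ell$ disjoint tubes $\{\rho<\rho_k(t,\xi)\}$, each homeomorphic to $S^1\times\mathbb R^{2n}$. A reparametrization of $\rho$ shows that $\{U_k>0\}$ is homeomorphic to $S\setminus\Sigma$. The latter set is connected, because $\Sigma$ has codimension $2n\geq2$.

Let $u_k$ be the weak solution of $\FYH$ obtained from $U_k$ by \eqref{cayley}. It is the product of $U_k\circ\mathcal C$ and a positive smooth function. The point $(0,\dots,0,-1)$ does not lie on $\Sigma$, so it belongs to $\{U_k>0\}$ for large $k$, and its removal does not disconnect this open set. This proves (i) and (ii).

Finally, $U_k=-B+O(1)$ and $W'\leq C$ on $V$. By symmetry,
$$|U_k|^{q+1}=\sum_xB_x^{q+1}+O\Big(1+\sum_xB_x^q\Big)\qquad\mbox{on }S.$$
We have $\int_SB_x^{q+1}=1$, and $\int_SB_x^q\leq C\eps\leq C/k$ by \eqref{moment} and \eqref{param}. Hence $\int_S|U_k|^{q+1}=\ell k+O(1)$, which is (iii). \hfill$\square$

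\medskip

The table below summarizes the three regimes of the construction. Its last column gives the limit of $U_k$ on $S\setminus\Sigma$, taken along subsequences when $\gamma>n$.

\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
Range of $\gamma$ & Order of $\mu$ & Order of $\theta$ & Limit of $U_k$\\ \hline
$0<\gamma<n$ & $k^{-2}$ & $1$ & $1$\\ \hline
$\gamma=n$ & $(k\log k)^{-2}$ & $1/\log k$ & $1$\\ \hline
$n<\gamma<n+1$ & $k^{-2/(n+1-\gamma)}$ & $k^{n-\gamma}$ & $w=\mathcal G(w^q)$, with $w>0$ off $\Sigma$ and $w=0$ on $\Sigma$\\ \hline
\end{tabular}
\end{center}

\end{document}
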